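\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unconditional bases in $c_0$-products]{A diagonal argument for
non-uniqueness of unconditional bases in $c_0$-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casazza and Kalton that
uniqueness of the unconditional basis (up to permutation) does not pass
from $X$ to $c_0(X)$, and that it fails in $c_0(X)$ for every
right-dominant $X$ other than $c_0$, $\ell_1$ and $\ell_2$. For Tsirelson
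space a second basis is obtained by deleting a sequence of disjoint
finite rectangles from the canonical one.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space with an unconditional basis has a \emph{unique
unconditional basis} if any two of its normalized unconditional bases
become equivalent after one of them is permuted.

The classical examples are $c_0$, $\ell_1$ and $\ell_2$ (see \cite{LT}).
Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT} added, among
others, $c_0(\ell_1)$, $c_0(\ell_2)$ and the 2-convexified Tsirelson
space $T^{(2)}$, and they asked whether the property always passes from
$X$ to $c_0(X)$. Casazza and Kalton proved that Tsirelson space $T$ has a
unique unconditional basis \cite{CK1}, and then that $c_0(T)$ and
$c_0(T^{(2)})$ do not \cite{CK2}. In its general form their theorem says:
\emph{if $X$ is a right-dominant sequence space and $c_0(X)$ has a unique
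unconditional basis, then $X$ is $c_0$, $\ell_1$ or $\ell_2$.} Later
developments are described in \cite{AA2,AA3}. We know of no proof other
than the original one.

That proof goes through the notion of a molecular basis. From a sequence
of long intervals one builds arbitrarily large partitions of the basis.
A binomial set system turns these into a sequence of coverings with
summable defects. The rows of the new basis are then all possible
intersections of members of the successive coverings.

The point of this note is that one enumeration can replace these three
steps. Regard the basis of $c_0(X)$ as an array whose rows are copies of
the basis of $X$. List all finite sets of rows which fill at most half of
each dyadic interval, and delete the $m$th long interval from the rows in
the $m$th set. What remains still spans a copy of $c_0(X)$. An
equivalence with the full basis would carry some row into a set of rows
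far down the list, and the interval deleted from that set prevents this.

We carry this out in Section 2. It gives a necessary condition for
uniqueness (Theorem \ref{tails}), from which the cases of $T$ and
$T^{(2)}$ follow at once. In Section 3 we deduce the full theorem
(Theorem \ref{main}), without the structure theory of right-dominant
spaces from \cite{CK1}. Section 4 is a supplement which the main proof
does not use. It recovers the intermediate result of \cite{CK2} on
molecular bases, so that no generality is lost. The positive results of
\cite{CK2} are not considered here.

Several ideas are taken from the proofs of Theorems 4.3 and 4.5 of
\cite{CK2}: looking for the second basis inside the first, the averaging
in Lemma \ref{thick}, the counting of rows in Lemma \ref{rows}, and the
use of long intervals together with right-dominance. We prove all of
these steps. What is new is the diagonal choice of the subset and the
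criterion to which it leads.

It remains to fix notation. A \emph{sequence space} is a Banach space $X$
of real sequences in which the unit vectors $(e_n)_{n\in\N}$ form a
normalized 1-unconditional basis. After renorming, every normalized
unconditional basis is of this kind. Intervals are intervals of integers.
The canonical basis of $c_0(X)$ is $(e_{jn})_{(j,n)\in\N^2}$, where $j$
is the \emph{row} and $n$ the \emph{column}. A one-to-one map $\varphi$
between sets of indices is a \emph{$K$-equivalence} if
\[
K^{-1}\Big\|\sum a_ne_n\Big\|\le\Big\|\sum a_ne_{\varphi(n)}\Big\|
\le K\Big\|\sum a_ne_n\Big\|
\]
for all finitely non-zero $(a_n)$ supported in its domain.

In Section 3 we use two classical results, due to Zippin and
Pe\l czy\'nski respectively (see \cite{LT}, Theorem 2.a.9 and
Section 2.b).

\begin{theorem}\label{classical}
\textup{(1)} A normalized basis which is equivalent to all its normalized
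block bases is equivalent to the unit vector basis of $c_0$ or of some
$\ell_p$, $1\le p<\infty$.

\textup{(2)} If $1<p<\infty$ then $\ell_p$ is isomorphic to
$(\sum_{n=1}^\infty\oplus\,\ell_2^n)_{\ell_p}$.
\end{theorem}

\section{A necessary condition for uniqueness in a $c_0$-product}

Let $X$ be a sequence space. For $D\subset\N^2$ put
$D_j=\{n:(j,n)\in D\}$. Let $G_s=[2^s,2^{s+1})$ for $s\ge0$. We call $D$
\emph{thick} if
\[
w_s:=2^{-s}\sum_{j\in G_s}\chi_{D_j}\ge\frac12\quad\text{on }\N,
\text{ for every }s\ge0 .
\]
Thus each column keeps at least half of each $G_s$.

\begin{lemma}\label{thick}
If $D$ is thick then $Y=[e_{jn}]_{(j,n)\in D}$ is isomorphic to $c_0(X)$.
\end{lemma}

\begin{proof}
Let $Z=c_0(X)$, with its summands indexed by $s\ge0$. Define $J:Z\to Y$
and $Q:Y\to Z$ by
\[
(Jx)_j=\chi_{D_j}x_s\quad(j\in G_s),\qquad
(Qy)_s=w_s^{-1}\,2^{-s}\sum_{j\in G_s}y_j .
\]
Then $\|J\|\le1$, $\|Q\|\le2$ and $QJ=I$, so $Y\approx Z\oplus W$ for
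some $W$. By unconditionality $Z\approx Y\oplus V$ for some $V$. Since
$Z\approx Z\oplus Z\approx c_0(Z)$, Pe\l czy\'nski's decomposition method
gives
\[
Y\approx Z\oplus Z\oplus W\approx Z\oplus Y
\approx c_0(Y\oplus V)\oplus Y\approx c_0(Y\oplus V)\approx Z.\qedhere
\]
\end{proof}

For $K\in\N$, call a set $B\subset\N$ \emph{$K$-large} if there are a map
$\varphi:\N\to B$ and a partition of $\N$ into at most $K$ pieces, on
each of which $\varphi$ is a $K$-equivalence. The images of different
pieces may overlap. The property is preserved when $B$ or $K$ is
increased. Moreover, for non-empty $B$,
\begin{equation}\label{finite}
B\cup[1,a]\text{ is $K$-large}\quad\Longrightarrow\quad
B\text{ is $K(a+1)$-large}.
\end{equation}
Indeed, at most $Ka$ points are sent into $[1,a]$. Make each of them a
piece by itself and send it to any point of $B$.

We shall assume that
\begin{equation}\label{growth}
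\lim_{m\to\infty}\ \inf\{\|\chi_A\|_X:|A|=m\}=\infty .
\end{equation}
This holds, for instance, whenever $X$ has finite cotype.

\begin{lemma}\label{rows}
Suppose that $X$ satisfies \eqref{growth}, that $c_0(X)$ has a unique
unconditional basis and that $D$ is thick. Then there is $K\in\N$ with
the following property. For every $t\in\N$ there is a set
$F\subset(t,\infty)$ such that $1\le|F|\le K$ and $\bigcup_{j\in F}D_j$
is $K$-large.
\end{lemma}

\begin{proof}
By Lemma \ref{thick} and uniqueness, some bijection $\pi:\N^2\to D$ is a
$C$-equivalence for some $C$. Choose $K\ge C$ so that $\|\chi_A\|_X>C$
for all finite $A$ with $|A|>K$.

Call row $i$ of $\N^2$ and row $j$ of $D$ neighbours if $\pi$ sends some
point of the first into the second. A sum of basis vectors from distinct
rows has norm one, while a sum of more than $K$ basis vectors from one
row has norm greater than $C$. Hence each row, on either side, has at
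most $K$ neighbours.

In particular, some row $i$ of $\N^2$ is a neighbour of none of the first
$t$ rows of $D$. Let $F$ be its set of neighbours and write
$\pi(i,n)=(j(n),\varphi(n))$. Then $\varphi$ maps $\N$ into
$\bigcup_{j\in F}D_j$, and it is a $C$-equivalence on each of the sets
$\{n:j(n)=j\}$, $j\in F$.
\end{proof}

\begin{theorem}\label{tails}
Suppose that $X$ satisfies \eqref{growth} and that $c_0(X)$ has a unique
unconditional basis. Then there is $K$ such that every tail $(b,\infty)$
is $K$-large.
\end{theorem}

\begin{proof}
If not, we can choose $0=a_0<a_1<\cdots$ so that $(a_m,\infty)$ is not
$m(a_{m-1}+1)$-large. Put $E_m=(a_{m-1},a_m]$. By \eqref{finite},
\begin{equation}\label{intervals}
\N\setminus E_m\text{ is not $m$-large}\qquad(m\ge1).
\end{equation}
Let $F_1,F_2,\dots$ list all finite subsets of $\N$ which contain at most
half of each $G_s$, and set
\[
D=\N^2\setminus\bigcup_{m=1}^\infty F_m\times E_m .
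\]
Each column meets at most one of these rectangles, so $D$ is thick.

Take $K$ from Lemma \ref{rows}. Choose $t\ge4K$ with
$F_1,\dots,F_K\subset[1,t]$, and let $F$ be the set which the lemma
provides. Every $G_s$ meeting $F$ has more than $2K$ elements. Hence
$F=F_m$ for some $m$, and $m>K$ by the choice of $t$. But then the
$K$-large set $\bigcup_{j\in F}D_j$ is disjoint from $E_m$, contrary to
\eqref{intervals}.
\end{proof}

\begin{corollary}\label{tsirelson}
Neither $c_0(T)$ nor $c_0(T^{(2)})$ has a unique unconditional basis.
\end{corollary}

\begin{proof}
Let $X=T$ and $p=1$, or $X=T^{(2)}$ and $p=2$. By the definition of the
norm \cite{CS}, we always have $\|x\|_X\le\|x\|_p$, and
$\|x\|_p\le2\|x\|_X$ if $x$ has at most $b$ non-zero coordinates, all in
$(b,\infty)$. A set of $2b$ integers has $b$ elements in $(b,\infty)$, so
\eqref{growth} holds.

Suppose all tails are $K$-large, and let $x$ be supported in $[1,b]$.
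Split $x$ into at most $K$ parts and move each into $(b,\infty)$ by a
$K$-equivalence. This gives $\|x\|_p\le2K^2\|x\|_X$. Thus $X=\ell_p$,
which in either case means $T=\ell_1$. As $T$ is reflexive this is false,
and Theorem \ref{tails} completes the proof.
\end{proof}

\section{Unconditional bases in $c_0$-products of right-dominant spaces}

Following \cite{CK1,CK2}, we call a sequence space $X$
\emph{right-dominant} if, for some constant $\kappa$,
\[
\Big\|\sum_{k=1}^m u_k\Big\|\le\kappa\Big\|\sum_{k=1}^m v_k\Big\|
\]
for all disjointly supported sequences $(u_k)_{k=1}^m$ and
$(v_k)_{k=1}^m$ with $\|u_k\|=\|v_k\|$ and
$\max\supp u_k<\min\supp v_k$ for every $k$. By 1-unconditionality the
inequality remains true if we only assume $\|u_k\|\le\|v_k\|$.

\begin{lemma}\label{dominant}
If $X$ is right-dominant and all tails are $K$-large, then $X=c_0$ or
$X=\ell_p$ for some $1\le p<\infty$, with an equivalent norm.
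\end{lemma}

\begin{proof}
Let $(u_k)_{k=1}^m$ and $(v_k)_{k=1}^m$ be two block sequences supported
in $[1,b]$, with $\|u_k\|=\|v_k\|$. Let $\varphi$ and the pieces
$P_1,\dots,P_K$ witness that $(b,\infty)$ is $K$-large, and put
$U_ix=\sum_{n\in P_i}x(n)e_{\varphi(n)}$. Each $U_i$ preserves
disjointness and has norm at most $K$, and
$\|x\|\le K^2\max_i\|U_ix\|$ for every $x$. So we may partition
$\{1,\dots,m\}$ into sets $S_1,\dots,S_K$ such that
$\|v_k\|\le K^2\|U_iu_k\|$ for $k\in S_i$. The vectors $U_iu_k$ are
supported in $(b,\infty)$, and right-dominance gives
\[
\Big\|\sum_{k=1}^m v_k\Big\|
\le\sum_{i=1}^K\Big\|\sum_{k\in S_i}v_k\Big\|
\le\kappa K^2\sum_{i=1}^K\Big\|U_i\sum_{k\in S_i}u_k\Big\|
\le\kappa K^4\Big\|\sum_{k=1}^m u_k\Big\|.
\]
The roles of $(u_k)$ and $(v_k)$ can be exchanged, so all normalized
block bases are equivalent. Now apply Theorem \ref{classical}(1).
\end{proof}

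\begin{theorem}[Casazza--Kalton]\label{main}
If $X$ is a right-dominant sequence space and $c_0(X)$ has a unique
unconditional basis, then $X$ is $c_0$, $\ell_1$ or $\ell_2$, with an
equivalent norm.
\end{theorem}

\begin{proof}
If \eqref{growth} fails, there are a constant $M$ and finite sets $A$ of
arbitrarily large cardinality with $\|\chi_A\|\le M$. Compare $[1,b]$
with $b$ points of such a set lying in $(b,\infty)$. We get
$\|\chi_{[1,b]}\|\le\kappa M$ for every $b$, so $X=c_0$. If
\eqref{growth} holds, Theorem \ref{tails} and Lemma \ref{dominant} give
$X=\ell_p$ for some $1\le p<\infty$.

Suppose $p>1$. By Theorem \ref{classical}(2) and uniqueness there is $C$
such that, for every $m$, the canonical basis of $c_0(\ell_p)$ contains
$m^2$ vectors which are $C$-equivalent to an orthonormal system. Some $m$
of them lie in one row, or some $m$ of them lie in distinct rows. Their
sum has norm $m^{1/p}$ or $1$, and this is within a factor $C$ of
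$m^{1/2}$. Hence $p=2$.
\end{proof}

\begin{examples}
The spaces $T$ and $T^{(2)}$ have unique unconditional bases
(\cite[Theorem 5.13]{CK1} and \cite{BCLT}). Thus Corollary
\ref{tsirelson} already answers the question of \cite{BCLT}. By Theorem
\ref{main}, every right-dominant space with a unique unconditional basis,
other than $c_0$, $\ell_1$ and $\ell_2$, is also a counterexample. This
covers the right-dominant Nakano examples of \cite{CK1}. The three
exceptions are genuine, by \cite{BCLT} and because $c_0(c_0)=c_0$.
\end{examples}

\section{Molecular bases}

The basis of $X$ is \emph{molecular} \cite{CK2} if there are $N$ and $C$
such that every partition of $\N$ into $N$ sets has a member $E$ for
which there is a $C$-equivalence from $\N$ into $\N\setminus E$. We have
not needed this notion, but Theorem 4.3 of \cite{CK2} is stated in terms
of it, and we now derive that result from Lemma \ref{rows}. The first
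step uses overlapping rectangles. It is a condensed form of the
coverings and intersections of \cite{CK2}.

\begin{proposition}\label{partition}
Suppose that $X$ satisfies \eqref{growth} and that $c_0(X)$ has a unique
unconditional basis. Then there are $N\ge2$ and $K$ such that every
partition of $\N$ into $N$ sets (possibly empty) has a member with
$K$-large complement.
\end{proposition}

\begin{proof}
Otherwise, for each $r\ge1$ there is a partition $(E_{r\alpha})$ of $\N$,
indexed by $\alpha\in(\Z/4^r\Z)^r$, in which no member has $r$-large
complement. Let $F_{r\alpha}$ consist of those $j\ge4^r$ whose residue
modulo $4^r$ is an entry of $\alpha$. Set
\[
D=\N^2\setminus\bigcup_{r,\alpha}F_{r\alpha}\times E_{r\alpha}.
\]
The set $F_{r\alpha}$ misses $G_s$ if $s<2r$, and otherwise occupies a
proportion at most $r4^{-r}$ of it. Each column meets one rectangle for
each $r$, and $\sum_r r4^{-r}=4/9$. So $D$ is thick. Take $K$ from Lemma
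\ref{rows}, and let $F$ correspond to $t=4^K$. Then
$F\subset F_{K\alpha}$ for some $\alpha$, so $\N\setminus E_{K\alpha}$ is
$K$-large, a contradiction.
\end{proof}

It remains to make the maps one-to-one. The same point arises in the
proof of \cite[Theorem 4.3]{CK2}, where it is not discussed: a copy of
the basis inside finitely many rows may use a column several times. We
settle it with two known devices. One is the category argument which
shows that a free ultrafilter lacks the Baire property. The other is the
matching argument by which Albiac and Ansorena cancel powers of bases
\cite{AA1}.

We use that analytic subsets of a Polish space have the Baire property
\cite[Theorem 21.6]{Ke}. We also use Hall's theorem \cite{H}: a sequence
of finite sets has distinct representatives provided that, for every $k$,
the union of any $k$ of them has at least $k$ elements.

\begin{lemma}\label{injective}
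If the conclusion of Proposition \ref{partition} holds, then the basis of
$X$ is molecular.
\end{lemma}

\begin{proof}
Let $\mathcal L\subset\{0,1\}^\N$ be the family of $K$-large sets. The
triples consisting of a set $B$, a map and a partition witnessing that
$B$ is $K$-large form a closed subset of
$\{0,1\}^\N\times\N^\N\times\{1,\dots,K\}^\N$. Hence $\mathcal L$ is
analytic.

For $m\ge2$, the maps $c\mapsto c^{-1}(i)$ and
$c\mapsto\N\setminus c^{-1}(i)$ from $\{1,\dots,m\}^\N$ to $\{0,1\}^\N$
are continuous and open, so preimages of meagre sets are meagre. Taking
$m=N$, we see from the hypothesis that $\mathcal L$ is not meagre. It is
therefore comeagre in a cylinder determined by the coordinates in some
interval $[1,a]$, $a\ge1$. Thus $B\cup[1,a]$ is $K$-large for a comeagre
set of $B$. By \eqref{finite}, the $L$-large sets are comeagre, where
$L=K(a+1)$. Now take $m=KL$. We obtain a partition of $\N$ into $L$-large
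sets $B_1,\dots,B_m$, with witnessing maps $\psi_i:\N\to B_i$.

Let $B$ be any $K$-large set, witnessed by $\varphi$. Since the $B_i$ are
disjoint, the map $(n,i)\mapsto\varphi\psi_i(n)$ takes each value at most
$KL=m$ times. So the sets $\{\varphi\psi_i(n):1\le i\le m\}$, $n\in\N$,
satisfy Hall's condition, and there is a one-to-one map $\theta:\N\to B$
of the form $\theta(n)=\varphi\psi_{i(n)}(n)$. Sort the integers $n$
according to $i(n)$ and to the pieces of $\psi_{i(n)}$ and $\varphi$
which are used. This gives at most $mLK=m^2$ classes, on each of which
$\theta$ is an $m$-equivalence. Their images are disjoint, so $\theta$ is
an $m^3$-equivalence by the triangle inequality and 1-unconditionality.
Hence the basis is molecular, with the given $N$ and $C=m^3$.
\end{proof}

Proposition \ref{partition} and Lemma \ref{injective} together give the
following result, which contains Theorem 4.3 of \cite{CK2}.

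\begin{theorem}
Let $X$ be a sequence space which has finite cotype or, more generally,
satisfies \eqref{growth}. If $c_0(X)$ has a unique unconditional basis,
then the basis of $X$ is molecular.
\end{theorem}

\begin{remark}
If the basis is molecular, with integer constants $N$ and $C$, then all
tails are $K$-large for some $K$. Otherwise we could choose intervals as
in \eqref{intervals} and enlarge $E_{C+1},\dots,E_{C+N}$ to a partition
of $\N$ which violates the definition. Hence Lemma \ref{dominant} also
contains Theorem 4.5 of \cite{CK2}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AA1} F. Albiac and J. L. Ansorena, \emph{On the permutative
equivalence of squares of unconditional bases}, Adv. Math. \textbf{410}
(2022), 108695.

\bibitem{AA2} F. Albiac and J. L. Ansorena, \emph{Uniqueness of
unconditional basis of infinite direct sums of quasi-Banach spaces},
Positivity \textbf{26} (2022), Paper 35.

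\bibitem{AA3} F. Albiac and J. L. Ansorena, \emph{Unconditional structure
of Banach spaces with few operators}, arXiv:2603.07324.

\bibitem{BCLT} J. Bourgain, P. G. Casazza, J. Lindenstrauss and
L. Tzafriri, \emph{Banach spaces with a unique unconditional basis, up to
permutation}, Mem. Amer. Math. Soc., no. 322, 1985.

\bibitem{CK1} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of
unconditional bases in Banach spaces}, Israel J. Math. \textbf{103}
(1998), 141--175. Numbering as in arXiv:math/9610210.

\bibitem{CK2} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of
unconditional bases in $c_0$-products}, Studia Math. \textbf{133} (1999),
275--294. All references are to the version arXiv:math/9811145.

\bibitem{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's space},
Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{H} M. Hall, Jr., \emph{Distinct representatives of subsets},
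Bull. Amer. Math. Soc. \textbf{54} (1948), 922--926.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
spaces I}, Springer, 1977.

\end{thebibliography}

\end{document}
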